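\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\mr}{\mathbb R}
\newcommand{\thalf}{\tfrac12}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The twisted first moment of quadratic Dirichlet L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the first moment of $L(\thalf,\chi_{8d})$, over odd squarefree $d\asymp X$, twisted by $\chi_{8d}(l)$. Young's error term $(lX)^{1/2+\eps}$ is replaced by a secondary term of size $l^{1/6}X^{1/3}$ and a remainder that is $O(l^{1/4}X^{1/4+\eps})$ in fourth-power mean over $l$. Neither exponent $1/4$ can be reduced. The admissible size of the twist grows from $X^{1/2-\eps}$ to $X^{5/6-\eps}$ for every $l$, and to $X^{1-\eps}$ for almost every $l$. The mean estimate also holds with a sharp cutoff, in mean square over $X$. We use the recently proved Riemann hypothesis for Dirichlet L-functions.
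\end{abstract}

\maketitle

\section{Introduction}
Applications of moments of L-functions, such as mollification and amplification, require formulas that are uniform in a twist. For the first moment of quadratic Dirichlet L-functions the relevant sum is
\[
M(X,l)=\sumstar_{(d,2)=1}\chi_{8d}(l)L(\thalf,\chi_{8d})\Phi\leg{d}{X},
\]
where $l$ is odd and squarefree, and the star restricts a sum to squarefree integers. Young \cite{Young} evaluated $M(X,1)$ with an error $O(X^{1/2+\eps})$, as the case $l=1$ of the formula
\begin{equation}
\label{eq:Young}
M(X,l)=Xl^{-1/2}P_l(\log X)+O((lX)^{1/2+\eps}).
\end{equation}
Here $P_l$ is an explicit linear polynomial with coefficients $O(l^{\eps})$. We prove

\begin{mytheo}
\label{theo:main}
Fix a smooth, compactly supported $\Phi:\mr^+\to\mr$, with Mellin transform $\widetilde\Phi$. There are linear polynomials $Q_l$ such that the remainder in
\begin{equation}
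\label{eq:main}
M(X,l)=Xl^{-1/2}P_l(\log X)+X^{1/3}l^{1/6}Q_l(\log X)+\Delta(X,l)
\end{equation}
satisfies
\begin{equation}
\label{eq:individual}
\Delta(X,l)\ll X^{\eps}\min\big(l^{1/2}X^{1/4},\,l^{1/4}X^{3/8}\big)
\end{equation}
for all $X\ge1$ and all odd squarefree $l$, and
\begin{equation}
\label{eq:mean}
\Big(\frac1N\sumstar_{\substack{l\le N\\ (l,2)=1}}|\Delta(X,l)|^4\Big)^{1/4}\ll N^{1/4}X^{1/4+\eps}
\end{equation}
for all $X,N\ge1$. Moreover
\begin{equation}
\label{eq:Q}
Q_l(\log X)=c(l)\Big(\widetilde\Phi(\tfrac13)\log(Xl^2)+O\big((\log 3l)^{2/3}\big)\Big),
\end{equation}
where $c(l)>0$ is given by \eqref{eq:c} and satisfies $l^{-\eps}\ll c(l)\ll l^{\eps}$.
\end{mytheo}

The error in \eqref{eq:Young} is smaller than $Xl^{-1/2}$, the scale of the main term, for $l\le X^{1/2-\eps}$. By \eqref{eq:individual} this range extends to $l\le X^{5/6-\eps}$, and the error in \eqref{eq:Young} is $O(X^{1/2+\eps})$ throughout $l\le X^{1/2}$.

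The estimate \eqref{eq:mean} gives the true size of that error for almost all $l$ up to the point where the two explicit terms of \eqref{eq:main} meet. Suppose that $\widetilde\Phi(\frac13)\ne0$ and $N\le X$. By Chebyshev's inequality,
\[
M(X,l)-Xl^{-1/2}P_l(\log X)\sim c(l)\widetilde\Phi(\tfrac13)X^{1/3}l^{1/6}\log(Xl^2)
\]
for all but $O(N^{4/3}X^{-1/3+\eps})$ of the $l\le N$. This covers every $l\le X^{1/4-\eps}$ and almost every $l\le X^{1-\eps}$. Similarly, the moment twisted by $\sum^*_{l\le N}a_l\chi_{8d}(l)l^{-1/2}$, with arbitrary $|a_l|\le1$, equals its main term up to $O(N^{2/3}X^{1/3+\eps})$, where \eqref{eq:Young} gives $O(NX^{1/2+\eps})$.

The smoothing can be removed if we average over $X$.

\begin{mytheo}
\label{theo:sharp}
There are linear polynomials $P_l^\sharp$ and $Q_l^\sharp$ such that
\[
E(x,l)=\sumstar_{\substack{d\le x\\(d,2)=1}}\chi_{8d}(l)L(\thalf,\chi_{8d})-xl^{-1/2}P_l^\sharp(\log x)-x^{1/3}l^{1/6}Q_l^\sharp(\log x)
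\]
satisfies, for all $X,N\ge1$,
\[
\bigg(\frac1N\sumstar_{\substack{l\le N\\ (l,2)=1}}\Big(\frac1X\int_0^X|E(x,l)|^2dx\Big)^2\bigg)^{1/4}\ll N^{1/4}X^{1/4+\eps}.
\]
In particular, the error $E(x,1)$ in the unsmoothed, untwisted first moment is $O(x^{1/4+\eps})$ in mean square.
\end{mytheo}

Partial summation gives $\Delta(X,l)=-\int_0^\infty E(Xx,l)\Phi'(x)dx$. Hence \eqref{eq:mean} and the first bound in \eqref{eq:individual} hold for every compactly supported, absolutely continuous $\Phi$ with $\Phi'\in L^2$. This identity and the next theorem show that the exponents are best possible, both in \eqref{eq:mean} and in the displayed estimate of Theorem \ref{theo:sharp}.

\begin{mytheo}
\label{theo:optimal}
Let $\Phi$ be as in Theorem \ref{theo:main} and not identically zero. Suppose that $b<1/3$ and that
\[
\frac1N\sumstar_{\substack{l\le N\\ (l,2)=1}}|\Delta(X,l)|\ll N^aX^b\qquad(X,N\ge1).
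\]
Then $b\ge1/4$ and $a+b\ge1/2$.
\end{mytheo}

All three proofs use the Riemann hypothesis for Dirichlet L-functions, which Alp\"oge, with Claude, proved and formalized in November 2026 \cite{Alpoge}; see \cite{Banks} and \cite{Liu} for written accounts. It enters only through its statement and the standard consequences in Lemma \ref{lemma:GRH}, so a reader who prefers may take it as a hypothesis.

The first moment was evaluated by Jutila \cite{Jutila}. Goldfeld and Hoffstein \cite{GH} improved his error term and predicted the exponent $1/4$, which Theorem \ref{theo:sharp} attains in mean square once the secondary term is included. Such a term was first found by Florea \cite{Florea}, over function fields. The closest earlier work is that of \v Cech \cite{Cech} (see also \cite{GZ2}), who obtained the term of size $X^{1/3}$ and the error $O(X^{1/4+\eps})$ for $l=1$ and smooth $\Phi$, under the Riemann and generalized Lindel\"of hypotheses. In that case Theorem \ref{theo:main} recovers his result; what we add is the uniformity in $l$, the removal of the smoothing, and the optimality. For general $l$, Gao and Zhao \cite{GZ1} gave a second proof of \eqref{eq:Young}, with the same error term. Both \cite{Young} and \cite{GZ1} also allow a small shift away from the central point, which we do not consider.

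Our starting point is Poisson summation in the form used by Soundararajan \cite{Sound} and Young. As in \cite{DGH} and \cite{Cech}, we organize it by means of double Dirichlet series. Removing the squarefree condition produces a factor $\zeta(2w)^{-2}$, familiar from \cite{Cech}, and an additional twist $r$. We apply the approximate functional equation only after this step, and then carry out the sum over $r$ inside the dual sum, where it becomes an L-function. This gives a single formula (Proposition \ref{prop:formula}), in which the dependence on $l$ is essentially through a quadratic character. Heath-Brown's large sieve \cite{H-B} can then be applied without loss.

We expect that $\Delta(X,l)\ll(lX)^{1/4+\eps}$ for every $l$, but we have proved this only in the mean. In particular, an asymptotic formula for each individual $l$ between $X^{5/6}$ and $X^{1-\eps}$ remains open.

\section{Preliminaries}
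The letters $d,k,l,m,n,r$ denote odd positive integers, with $k$ and $l$ squarefree. The letter $q$ runs over all squarefree integers, of either sign and parity, and $\psi_q=\leg{4q}{\cdot}$. This character is principal only for $q=1$. A subscript on $\zeta$ or $L$ removes the Euler factors at the primes dividing it. We always write
\[
w=\sigma+it,\qquad \re z=\xi,\qquad \|a_l\|=\Big(\frac1N\sumstar_{l\le N}|a_l|^4\Big)^{1/4}.
\]
A function has \emph{polynomial growth} if, away from its poles, it is bounded by a polynomial in the imaginary parts of its variables when the real parts lie in a compact set. Put
\[
g(u)=\leg{8}{\pi}^{u/2}\frac{\Gamma(\frac14+\frac u2)}{\Gamma(\frac14)}.
\]
For squarefree $d$, the functional equation says that $g(u)d^{u/2}L(\thalf+u,\chi_{8d})$ is entire and even.

\subsection{Consequences of the Riemann hypothesis}
The theorem of \cite{Alpoge} (Theorem 1.1 of \cite{Banks}) states that every zero of a Dirichlet L-function in the strip $0<\re s<1$ has real part $\frac12$. The following consequences are standard; see \cite[Chapter 5]{IK} and \cite[Chapter 14]{T}.

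\begin{mylemma}
\label{lemma:GRH}
Let $\chi$ be a character modulo $Q$, not necessarily primitive. For $\re s$ bounded,
\begin{equation}
\label{eq:Lindelof}
L(s,\chi)\ll\big(Q(1+|s|)\big)^{\max(0,\,1/2-\re s)+\eps},
\end{equation}
with an extra factor $1+|s-1|^{-1}$ if $\chi$ is principal. If $\chi$ is not principal then $\sum_{p\le x}\chi(p)\ll x^{1/2}\log(2Qx)$. Finally, $1/\zeta(s)\ll|s|^\eps$ for $\re s\ge\frac12+\eps$.
\end{mylemma}

\subsection{Poisson summation formula}
Let $G_j(m)$ be the Gauss sum $\sum_{b \bmod m}\leg bm e(bj/m)$, multiplied by $-i$ if $m\equiv3\pmod4$. By Lemma 2.3 of \cite{Sound}, it is multiplicative in $m$, and if $p^\alpha\,\|\,j$ then
\begin{equation}
\label{eq:Gauss}
G_j(p^\beta)=
\begin{cases}
\phi(p^\beta),&\beta\le\alpha,\ \beta\text{ even},\\
-p^\alpha,&\beta=\alpha+1,\ \beta\text{ even},\\
\leg{jp^{-\alpha}}{p}p^{\alpha+1/2},&\beta=\alpha+1,\ \beta\text{ odd},\\
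0,&\text{otherwise}.
\end{cases}
\end{equation}
We need the Mellin form of Lemma 2.6 of \cite{Sound}. Set
\[
\gamma_\pm(z)=\thalf\pi^{z-1}\Gamma(1-z)\big(\sin\tfrac{\pi z}2\pm\cos\tfrac{\pi z}2\big).
\]

\begin{mylemma}
\label{lemma:Poisson}
For $\xi<0$,
\[
\leg2m L_2\Big(z,\leg{\cdot}{m}\Big)=m^{-z}\sum_{j\ne0}(-1)^j\gamma_{\sgn j}(z)\frac{G_j(m)}{|j|^{1-z}}.
\]
\end{mylemma}

\begin{proof}
By Hurwitz's formula, the left side equals
\[
\frac{\Gamma(1-z)}{(2\pi)^{1-z}(2m)^{z}}\sum_{j\ge1}j^{z-1}\sum_{\substack{a\bmod 2m\\ a\text{ odd}}}\leg{2a}{m}2\sin\Big(\frac{\pi z}2+\frac{\pi aj}{m}\Big).
\]
Put $a=m+2b$. The inner sum becomes $2(-1)^jG_j(m)\sin\frac{\pi z}2$ if $m\equiv1\pmod 4$, and $2(-1)^jG_j(m)\cos\frac{\pi z}2$ otherwise. Now use $G_{-j}(m)=\leg{-1}{m}G_j(m)$.
\end{proof}

\subsection{The large sieve}
Theorem 1 of \cite{H-B} states that
\[
\sumstar_{m\le N}\Big|\sumstar_{n\le D}a_n\leg nm\Big|^2\ll(ND)^\eps(N+D)\sumstar_{n\le D}|a_n|^2.
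\]
Writing $q=\pm n$ or $\pm2n$ gives the same bound for $\sum_{|q|\le D}a_q\psi_q(m)$.

\begin{mylemma}
\label{lemma:sieve}
If $|a_q|\le1$, then
\[
\sumstar_{m\le N}\Big|\sum_{|q|\le D}a_q\psi_q(m)\Big|^4\ll(ND)^\eps(N+D^2)D^2.
\]
\end{mylemma}

\begin{proof}
Square the inner sum, and sort the pairs $q_1,q_2$ by $e=(q_1,q_2)$ and $q=q_1q_2/e^2$. This gives
\[
\sum_{\substack{e\le D\\ (e,m)=1}}\ \sum_{|q|\le D^2/e^2}a_{e,q}\psi_q(m),\qquad a_{e,q}\ll D^\eps.
\]
The term indexed by $e$ has $\ell^2$ norm in $m$ at most $O((ND)^\eps(N+D^2)^{1/2}D/e)$. Sum over $e$ by the triangle inequality.
\end{proof}

\subsection{Tube domains}
We use Bochner's theorem \cite{Bochner} in the following well-known form.

\begin{mylemma}
\label{lemma:tube}
Let $\Omega\subset\mr^2$ be open and connected, with convex hull $\mr^2$. A holomorphic function of polynomial growth on $\Omega+i\mr^2$ extends to an entire function of polynomial growth. The degrees of growth of the extension depend only on those of the original function.
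\end{mylemma}

\begin{proof}
Bochner's theorem extends any holomorphic $f$ on a connected tube to the convex hull. Applied to $1/(f-c)$, it shows that the extension takes no new values, so bounded functions stay bounded. Any compact set lies in the convex hull of a connected open set that is relatively compact in $\Omega$. On the tube over this set, divide $f(s,z)$ by $(s+B)^C(z+B)^C$ with $B$ and $C$ large.
\end{proof}

\section{Setting up the problem}
\subsection{The generating series}
For $\sigma>1$ let
\[
A_l(w)=\sumstar_{d}\frac{\chi_{8d}(l)L(\thalf,\chi_{8d})}{d^w}.
\]
Our upper bounds are consequences of

\begin{mytheo}
\label{theo:A}
The function $A_l$ continues meromorphically to $\sigma>1/4$, with polynomial growth. Its only poles there are at $w=1$ and $w=1/3$, and they have order at most two. Furthermore:
\begin{enumerate}
\item[(a)] On each line $3/8<\sigma<1$ we have $A_l(w)\ll l^{1/4}|w|^C$, with $C$ independent of $l$.
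\item[(b)] The principal part at $w=1/3$ is
\[
c(l)l^{1/6}\bigg(\frac1{(w-\frac13)^2}+\frac{2\log l+O((\log 3l)^{2/3})}{w-\frac13}\bigg),
\]
with $c(l)$ as in Theorem \ref{theo:main}.
\item[(c)] On each line $1/4<\sigma<1/3$ we have $\|A_l(w)\|\ll N^{1/4}|w|^{1/2-\delta}$, for some $\delta=\delta(\sigma)>0$.
\end{enumerate}
\end{mytheo}

\subsection{Deducing Theorems \ref{theo:main} and \ref{theo:sharp}}
By Mellin inversion,
\[
M(X,l)=\frac1{2\pi i}\int_{(2)}A_l(w)\widetilde\Phi(w)X^wdw.
\]
We define the two explicit terms of \eqref{eq:main} as the residues at $1$ and $1/3$. Then (b) gives \eqref{eq:Q}, and $\Delta(X,l)$ is the integral over $\sigma=1/4+\eps$. Letting $X\to\infty$ with $l$ fixed shows that $P_l$ is the polynomial in \eqref{eq:Young}.

Part (c) and Minkowski's inequality give \eqref{eq:mean}. Taking $N=l$ and keeping one term gives the first bound in \eqref{eq:individual}. For the second, stop the contour at $\sigma=3/8+\eps$ and use (a), noting that the secondary term is itself $O(l^{1/4}X^{3/8})$.

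For Theorem \ref{theo:sharp}, take as explicit terms the residues of $A_l(w)x^w/w$ at $1$ and $1/3$. Let $\sigma=1/4+\eps$. For $\varphi\in C_c^\infty(\mr^+)$, the same contour shift gives
\[
\int_0^\infty E(x,l)\varphi(x)\frac{dx}x=\frac1{2\pi i}\int_{(\sigma)}\frac{A_l(w)}{w}\widetilde\varphi(w)dw.
\]
By (c), $A_l(w)/w$ is square integrable on this line. Since $\varphi$ is arbitrary, Plancherel's theorem shows that
\[
\frac1X\int_0^X|E(x,l)|^2dx\le X^{2\sigma}\int_0^\infty\frac{|E(x,l)|^2}{x^{2\sigma+1}}dx=\frac{X^{2\sigma}}{2\pi}\int_{-\infty}^\infty\frac{|A_l(w)|^2}{|w|^2}dt.
\]
By Minkowski's inequality, the normalized $\ell^2$ norm of the right side over $l\le N$ is at most
\[
X^{2\sigma}\int_{-\infty}^\infty\|A_l(w)\|^2\frac{dt}{|w|^{2}}\ll X^{2\sigma}N^{1/2},
\]
as required.

\subsection{Removing the squarefree condition}
Write $v=s+z-\frac12$. For $\re s>1$ and $\xi>1$ define
\begin{equation}
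\label{eq:Zdef}
Z_k(s,z)=\zeta_{2k}(2v)\sum_{d,n}\leg{8d}{nk}\frac1{n^sd^z},
\end{equation}
where $d$ need not be squarefree. Summing over the square part of $d$ gives
\begin{equation}
\label{eq:Zd}
Z_k(s,z)=\zeta_{2k}(2z)\zeta_{2k}(2v)\sumstar_d\frac{\chi_{8d}(k)L(s,\chi_{8d})}{d^zL_k(s+2z,\chi_{8d})}.
\end{equation}
By \eqref{eq:Lindelof}, this converges absolutely for $\xi>1$ and $\re v>1$, uniformly in $k$.

\begin{mylemma}
Let $\lambda(k)=\prod_{p\mid k}(1-p^{-2w})^{-2}$. For $\sigma>1$,
\begin{equation}
\label{eq:AtoZ}
\zeta_2(2w)^2A_l(w)=\sum_r\frac{\mu^2(lr)\lambda(lr)}{r^{2w+1/2}}Z_{lr}(\thalf,w).
\end{equation}
\end{mylemma}

\begin{proof}
We have
\[
\sumstar_d\frac{\chi_{8d}(nl)}{d^w}=\frac1{\zeta_{2nl}(2w)}\sum_d\leg{8d}{nl}\frac1{d^w},
\qquad
\frac1{\zeta_{2nl}(2w)}=\sum_{r\mid n}\frac{\mu^2(lr)}{r^{2w}\zeta_{2lr}(2w)}.
\]
Multiply by $n^{-s}$ with $\re s>1$, sum over $n$, and replace $n$ by $rn$. We get
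\[
\sumstar_d\frac{\chi_{8d}(l)L(s,\chi_{8d})}{d^w}=\sum_r\frac{\mu^2(lr)Z_{lr}(s,w)}{r^{s+2w}\zeta_{2lr}(2w)\zeta_{2lr}(2s+2w-1)}.
\]
By \eqref{eq:Zd}, both sides are holomorphic in $s$ on an open half-plane containing $\re s\ge\frac12$. Put $s=\frac12$.
\end{proof}

\subsection{Outline of the rest of the paper}
In Section \ref{section:Z} we continue $Z_k$ and bound it in terms of $k$. This makes \eqref{eq:AtoZ} converge for $\sigma>3/8$ and proves (a). In Section \ref{section:A} we evaluate the sum over $r$, reach $\sigma>1/4$, and prove (b). Section \ref{section:average} contains the proofs of (c) and of Theorem \ref{theo:optimal}.

\section{Estimating $Z_k$}
\label{section:Z}
\subsection{Application of Poisson summation}
Summing first over $d$ in \eqref{eq:Zdef} gives
\begin{equation}
\label{eq:Zn}
Z_k(s,z)=\zeta_{2k}(2v)\sum_n\frac1{n^s}\leg2{nk}L_2\Big(z,\leg{\cdot}{nk}\Big).
\end{equation}
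By \eqref{eq:Lindelof}, this converges for $\re s>1$ and $\re v>1$, apart from a simple pole at $z=1$.

To state the dual form of this series, put
\[
\Gamma_q(z)=\Big((-1)^q+\frac1{4^{1-z}-1}\Big)\gamma_{\sgn q}(z).
\]
This function is holomorphic for $\xi<1$, and is $O((1+|z|)^{1/2-\xi})$ in closed vertical strips there. For an odd prime $p$ and $\chi\in\{0,\pm1\}$, write $V=p^{-v}$ and $Y=p^{2z-2}$, and set
\begin{equation}
\label{eq:K}
\begin{gathered}
J_p(\chi)=(p-1)VY+
\begin{cases}
\chi(1-Y),&\chi\ne0,\\
-V(1-Y),&\chi=0,
\end{cases}
\\
K_p(\chi)=\frac{1-\chi V}{1-\chi VY}J_p(\chi).
\end{gathered}
\end{equation}
The local computation in the next lemma is essentially the one in \cite[Section 5]{Young}.

\begin{mylemma}
For $\re s>1$ and $\xi<0$, the function $Z_k$ is continued by
\begin{multline}
\label{eq:Zq}
Z_k(s,z)=k^{1/2-z}\zeta_2(2s)\zeta_2(2-2z)\\
\times\sum_q\frac{\Gamma_q(z)}{|q|^{1-z}}\frac{L(v,\psi_q)}{L(v+2-2z,\psi_q)}\prod_{p\mid k}K_p(\psi_q(p)).
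\end{multline}
The series converges absolutely, apart from a simple pole at $v=1$.
\end{mylemma}

\begin{proof}
Suppose first that $\re v>3/2$, which justifies the rearrangements. Lemma \ref{lemma:Poisson} turns \eqref{eq:Zn} into
\[
\zeta_{2k}(2v)k^{1/2-z}\sum_{j\ne0}\frac{(-1)^j\gamma_{\sgn j}(z)}{|j|^{1-z}}\sum_n\frac{G_j(nk)}{n^v\sqrt{nk}}.
\]
Write $j=qh^2$. For fixed $q$, the sum over $h$ and $n$ is an Euler product, whose factor at $2$ is $(-1)^q+(4^{1-z}-1)^{-1}$.

For odd $p$, let $\chi=\psi_q(p)$ and $U=pV^2Y=p^{-2s}$, and consider
\[
\sum_{a\ge0}\sum_{\beta\ge1}Y^aV^\beta p^{-\beta/2}G_{qp^{2a}}(p^\beta).
\]
By \eqref{eq:Gauss}, the even $\beta\le2a$ contribute $(1-p^{-1})U/((1-Y)(1-U))$. If $\chi\ne0$, the only other terms have $\beta=2a+1$ and contribute $\chi V/(1-U)$. If $\chi=0$, they have $\beta=2a+2$ and contribute $-V^2/(1-U)$. In each case the total is
\[
\frac{VJ_p(\chi)}{(1-Y)(1-U)}.
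\]
For $p\mid k$, the Euler factor is this expression divided by $V$. For $p\nmid k$, we add the terms with $\beta=0$, which sum to $(1-Y)^{-1}$, and obtain
\[
\frac{1-U+VJ_p(\chi)}{(1-Y)(1-U)}=\frac{1-V^2}{(1-Y)(1-U)}\cdot\frac{1-\chi VY}{1-\chi V}.
\]
The factors $1-V^2$ cancel $\zeta_{2k}(2v)$, and \eqref{eq:Zq} follows.

In the full region we have $\re(v+2-2z)>1$. By \eqref{eq:Lindelof}, the terms decay like $|q|^{\max(\xi-1,\,-\re s)+\eps}$, which gives the convergence.
\end{proof}

\subsection{Continuing $Z_k$}
The formulas \eqref{eq:Zd}, \eqref{eq:Zn} and \eqref{eq:Zq} show that $(z-1)(v-1)Z_k(s,z)$ is holomorphic on the three tubes
\[
\{\xi>1,\ \re v>1\},\qquad\{\re s>1,\ \re v>1\},\qquad\{\re s>1,\ \xi<0\}.
\]
It has polynomial growth there, of degrees independent of $k$. The union of the bases is connected. In the coordinates $(\re s,\xi)$ it contains rays in the directions $(1,0)$, $(-1,1)$ and $(0,-1)$, so its convex hull is $\mr^2$. By Lemma \ref{lemma:tube}, $(z-1)(v-1)Z_k(s,z)$ is entire, with polynomial growth of degrees independent of $k$.

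By \eqref{eq:Zd} and analytic continuation, $Z_k$ vanishes for $s=0,-2,-4,\dots$, and
\begin{equation}
\label{eq:FE}
g(u)Z_k(\thalf+u,w-\tfrac u2)=g(-u)Z_k(\thalf-u,w+\tfrac u2).
\end{equation}
The only possible poles of this function of $u$ are therefore $u=\pm(2-2w)$.

\subsection{The dependence on $k$}
The next bound combines \eqref{eq:Lindelof} with the usual convexity argument for double Dirichlet series; compare \cite{Blomer} and \cite{HK}.

\begin{myprop}
\label{prop:convexity}
There is an absolute constant $C$ such that, for $\frac14\le\sigma\le2$,
\[
(w-1)^2Z_k(\thalf,w)\ll k^{\max(0,\,1/2-2\sigma/3)+\eps}|w|^C.
\]
\end{myprop}

\begin{proof}
For $C$ large, let $S_k(a,b)$ be the supremum of
\[
|(z-1)(v-1)Z_k(s,z)|\,|(s+10)(z+10)|^{-C}
\]
over $\re s=a$ and $\xi=b$. It is bounded on $[-1,3]^2$, and $\log S_k$ is convex there by the three lines theorem. From \eqref{eq:Zd}, \eqref{eq:Zn} and \eqref{eq:FE}, in that order, we get
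\begin{equation}
\label{eq:threepoints}
S_k(\thalf,2)\ll1,\qquad S_k(1+\eps,\thalf)\ll k^\eps,\qquad S_k(-\eps,1+\eps)\ll k^\eps.
\end{equation}
We claim that also
\begin{equation}
\label{eq:fourthpoint}
S_k(\thalf+\eps,-2\eps)\ll k^{1/2+5\eps}.
\end{equation}

Start from \eqref{eq:Zq} with $\re s>1$ and $\re v<0$. The primitive character inducing $\psi_q$ has conductor $|q|$ or $4|q|$ and root number $1$. Hence
\[
L(v,\psi_q)=|q|^{1/2-v}\omega_q(v)L(1-v,\psi_q),
\]
where $\omega_q$ depends only on $\sgn q$ and $q\bmod8$, and is holomorphic with polynomial growth for $\re v<0$. The power of $|q|$ in \eqref{eq:Zq} becomes $|q|^{-s}$.

Since $v+2-2z=1-v+2s$, we may expand
\[
\frac{L(1-v,\psi_q)}{L(v+2-2z,\psi_q)}=\sum_m\beta_m\psi_q(m),\qquad|\beta_m|\le\tau(m)m^{\re v-1}.
\]
Any function on $\{0,\pm1\}$ is a polynomial of degree at most two, so
\[
\prod_{p\mid k}K_p(\psi_q(p))=\sum_{e\mid k^2}\alpha_e\psi_q(e),\qquad\sum_e|\alpha_e|\le\prod_{p\mid k}4\max_\chi|K_p(\chi)|.
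\]
The coefficients $\alpha_e$ and $\beta_m$ are holomorphic in $(s,z)$ and independent of $q$.

Write $q=\nu n$ with $\nu\in\{\pm1,\pm2\}$, and expand $\Gamma_q(z)\omega_q(v)$ in the four characters $\vartheta$ of $n$ modulo $8$. Summing over squarefree $n$ expresses $Z_k(s,z)$ as a sum of sixteen terms
\[
k^{1/2-z}\Theta_{\nu,\vartheta}(s,z)\sum_{e\mid k^2}\sum_m\alpha_e\beta_m\leg{\nu}{em}\frac{L\big(s,\vartheta\leg{\cdot}{em}\big)}{\zeta_{2em}(2s)}.
\]
Here $\Theta_{\nu,\vartheta}$ is independent of $k$, and is holomorphic with polynomial growth for $\re s>\frac12$, $\re v<0$. By \eqref{eq:Lindelof}, the series converges throughout this larger region, except at $s=1$, so it represents $Z_k$ there. At $\re s=\frac12+\eps$ and $\xi=-2\eps$, the definition \eqref{eq:K} gives $K_p(\chi)\ll p^\eps$. This proves \eqref{eq:fourthpoint}.

The last two points in \eqref{eq:threepoints} and the point in \eqref{eq:fourthpoint} span a triangle. For $\frac14\le\sigma\le\frac34$ it contains $(\frac12,\sigma)$, with barycentric weight $1-\frac43\sigma+O(\eps)$ at the vertex $(\frac12+\eps,-2\eps)$. Convexity gives the proposition in this range. For $\frac34\le\sigma\le2$, interpolate with the point $(\frac12,2)$.
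\end{proof}

By Proposition \ref{prop:convexity}, the series \eqref{eq:AtoZ} converges absolutely and locally uniformly for $\sigma>3/8$, $w\ne1$. Since $1/\zeta_2(2w)\ll|w|^\eps$, this proves Theorem \ref{theo:A} in that half-plane, including (a).

\section{Computing $A_l$}
\label{section:A}
\subsection{Approximate functional equation}
Let $\frac14<\sigma<\frac12$ and $0<\kappa<1-2\sigma$. The even function \eqref{eq:FE} has no pole in the strip $|\re u|\le2\sigma+2\kappa$. Cauchy's theorem therefore gives
\[
Z_k(\thalf,w)=\frac2{2\pi i}\int_{(2\sigma+2\kappa)}g(u)Z_k(\thalf+u,w-\tfrac u2)e^{u^2}\frac{du}u.
\]
Substitute $z=w-u/2$. Then $\xi=-\kappa$ and $\re s>1$ on the contour, so \eqref{eq:Zq} applies, with $v=2w-z$. From now on, $K_p$ is formed with
\[
V=p^{z-2w},\qquad Y=p^{2z-2}.
\]
We put $b_p=b_p(q)=\lambda(p)K_p(\psi_q(p))$ and
\begin{equation}
\label{eq:H}
\begin{split}
H_q(w,z)={}&2g(2w-2z)e^{4(w-z)^2}\frac{\zeta_2(1+4w-4z)\zeta_2(2-2z)}{w-z}\\
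&\times\frac{\Gamma_q(z)}{|q|^{1-z}}\frac{L(2w-z,\psi_q)}{L(2+2w-3z,\psi_q)}.
\end{split}
\end{equation}
In this notation,
\begin{equation}
\label{eq:AFE}
\lambda(k)Z_k(\thalf,w)=\sum_q\frac1{2\pi i}\int_{(-\kappa)}H_q(w,z)k^{1/2-z}\prod_{p\mid k}b_p\,dz.
\end{equation}

\subsection{A Dirichlet series computation}
To sum over $r$, we temporarily replace $r^{-2w}$ in \eqref{eq:AtoZ} by $r^{-y}$. We work in the region
\begin{equation}
\label{eq:region}
\tfrac14<\sigma<\thalf,\qquad\thalf-2\sigma<\xi<\thalf,\qquad\re y\ge2\sigma.
\end{equation}
The following estimates are uniform in $q$, $l$ and the imaginary parts, and locally uniform in the real parts.

In \eqref{eq:region} we have $|Y|\le p^{-1}$ and $\re(2+2w-3z)>1$. By \eqref{eq:K},
\[
b_p=\psi_q(p)+O(p^{-\beta}),\qquad\beta:=2\sigma-\max(\xi,0)>0.
\]
Define
\[
e_p=b_p\Big(1-\frac{\psi_q(p)}{p^{y+z}}\Big),\qquad f_p=\Big(1+\frac{b_p}{p^{y+z}}\Big)\Big(1-\frac{\psi_q(p)}{p^{y+z}}\Big).
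\]
Then
\begin{equation}
\label{eq:ef}
e_p=\psi_q(p)+O(p^{-\beta}),\qquad f_p=1+O\big(p^{-4\sigma}+p^{-4\sigma-2\xi}\big).
\end{equation}
Both $4\sigma$ and $4\sigma+2\xi$ exceed $1$. Hence
\[
B_{q,l}=\prod_{p\mid l}e_p\prod_{p\nmid2l}f_p
\]
is holomorphic in a neighborhood of \eqref{eq:region}, and $B_{q,l}\ll l^\eps$. When $\re(y+z)>1$, we have
\begin{equation}
\label{eq:rsum}
\sum_r\frac{\mu^2(lr)}{r^{y+z}}\prod_{p\mid lr}b_p=L(y+z,\psi_q)B_{q,l}.
\end{equation}
Finally, set
\begin{equation}
\label{eq:I}
I_{q,l}(w,z,y)=l^{1/2-z}H_q(w,z)L(y+z,\psi_q)B_{q,l}.
\end{equation}
Outside the proof of the next proposition we take $y=2w$ and omit it from the notation.

\begin{myprop}
\label{prop:formula}
The function $A_l$ continues meromorphically to $\sigma>1/4$. If $\frac14<\sigma<\frac12$ and $0<\kappa<\min(2\sigma-\frac12,1-2\sigma)$, then
\begin{equation}
\label{eq:formula}
\zeta_2(2w)^2A_l(w)=R_l(w)+\sum_q\frac1{2\pi i}\int_{(-\kappa)}I_{q,l}(w,z)dz,
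\end{equation}
where
\begin{multline}
\label{eq:R}
R_l(w)=l^{2w-1/2}g(6w-2)e^{4(3w-1)^2}\Gamma_1(1-2w)\\
\times\frac{\zeta_2(12w-3)\zeta_2(4w)\zeta_2(4w-1)}{(3w-1)\zeta_2(8w-1)}B_{1,l}\Big|_{z=1-2w}.
\end{multline}
The sum over $q$ in \eqref{eq:formula} is holomorphic in $w$, with polynomial growth.
\end{myprop}

\begin{proof}
On the line $\xi=-\kappa$, with $\re y\ge2\sigma$, both $2w-z$ and $y+z$ have real part greater than $\frac12$. By \eqref{eq:Lindelof}, $I_{q,l}$ then decays like $|q|^{-1-\kappa+\eps}$. It also has Gaussian decay in $\im(w-z)$. This gives the last assertion and justifies the operations below.

Fix $w$ with $\frac38<\sigma<\frac12$. By Proposition \ref{prop:convexity},
\[
F(y)=\sum_r\frac{\mu^2(lr)\lambda(lr)}{r^{y+1/2}}Z_{lr}(\thalf,w)
\]
is holomorphic for $\re y>1-\frac23\sigma$. This half-plane contains $2w$, and $F(2w)$ is the left side of \eqref{eq:formula}.

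Suppose that $1<\re y<1+\kappa$. Apply \eqref{eq:AFE} on a line $\xi=-\kappa_0$ with $0<\kappa_0<\re y-1$, and sum over $r$ by \eqref{eq:rsum}. Then move the line to $\xi=-\kappa$. The only pole crossed is at $z=1-y$, in the term $q=1$. Thus
\[
F(y)=\Res_{z=1-y}I_{1,l}(w,z,y)+\sum_q\frac1{2\pi i}\int_{(-\kappa)}I_{q,l}(w,z,y)dz.
\]
For $2\sigma\le\re y<1+\kappa$, the point $z=1-y$ satisfies \eqref{eq:region}. The right side is therefore meromorphic in a neighborhood of this strip, and we may put $y=2w$. Since $\zeta_2$ has residue $\frac12$ at $1$, the first term becomes \eqref{eq:R}. This proves \eqref{eq:formula} for $\sigma>\frac38$.

For fixed $\kappa<\frac14$, the right side of \eqref{eq:formula} is meromorphic in the strip $\frac14+\frac\kappa2<\sigma<\frac12-\frac\kappa2$. This strip meets $\sigma>\frac38$, so the formula provides the continuation.
\end{proof}

\subsection{Extracting the secondary term}
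In the strip $\frac14<\sigma<\frac12$, the only pole of $R_l$ is at $w=\frac13$. Away from it,
\begin{equation}
\label{eq:Rbound}
R_l(w)\ll l^{2\sigma-1/2+\eps}
\end{equation}
uniformly in $t$. The assertions of Theorem \ref{theo:A} about poles and growth follow.

As $w\to\frac13$, we have $\zeta_2(12w-3)/(3w-1)\sim\frac1{72}(w-\frac13)^{-2}$. At $w=z=\frac13$ and $q=1$, the value of $b_p$ is
\[
b_p^\circ=\frac{(1-p^{-1/3})(1+p^{-2/3}-p^{-4/3}-p^{-5/3})}{(1-p^{-2/3})^2(1-p^{-5/3})}.
\]
The leading Laurent coefficient of $A_l$ at $\frac13$ is therefore $c(l)l^{1/6}$, where
\begin{equation}
\label{eq:c}
c(l)=\frac{\Gamma_1(\frac13)\zeta_2(\frac13)\zeta_2(\frac43)}{72\,\zeta_2(\frac23)^2\zeta_2(\frac53)}
\prod_{p>2}\Big(1-\frac1p\Big)\Big(1+\frac{b_p^\circ}p\Big)\prod_{p\mid l}\frac{b_p^\circ}{1+b_p^\circ/p}.
\end{equation}
Both $\Gamma_1(\frac13)$ and $\zeta_2(\frac13)$ are negative, and $0<b_p^\circ=1+O(p^{-1/3})$. Hence $c(l)>0$ and $l^{-\eps}\ll c(l)\ll l^\eps$.

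Near $w=\frac13$, the function $R_l$ depends on $l$ only through the factor $l^{2w-1/2}\prod_{p\mid l}b_p/(1+b_p/p)$. Its logarithmic derivative at $\frac13$ is
\[
2\log l+O\Big(\sum_{p\mid l}\frac{\log p}{p^{1/3}}\Big)=2\log l+O\big((\log3l)^{2/3}\big),
\]
as one sees by splitting the sum at $p=\log3l$. This proves (b).

\section{Averaging over the twist}
\label{section:average}
\subsection{Separating the variables}
Fix a small $\eta>0$ and let $\sigma=\frac14+\eta$. We shall use \eqref{eq:formula} with $\kappa=\eta$.

\begin{mylemma}
\label{lemma:separate}
If $\xi=-\eta$ or $\xi=\frac14$, and $|a_q|\le1$, then
\[
\Big\|\sum_{|q|\le D}a_qB_{q,l}\Big\|\ll(ND)^\eps D^{1/2}\Big(1+\frac{D^2}N\Big)^{1/4}.
\]
\end{mylemma}

\begin{proof}
On both lines, $\beta>\frac14$. By \eqref{eq:ef}, there is a constant $p_0$ such that $|f_p|\ge\frac12$ for $p>p_0$. For these primes write
\[
e_p/f_p=\psi_q(p)+\delta_p(q),\qquad\delta_p(q)\ll p^{-1/4}.
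\]
For odd squarefree $h$, let $h_0$ be the product of its prime factors up to $p_0$, and put
\[
\rho_h(q)=B_{q,h_0}\prod_{p\mid h,\ p>p_0}\delta_p(q)\ll h^{-1/4+\eps}.
\]
Multiplying out gives $B_{q,l}=\sum_{hm=l}\rho_h(q)\psi_q(m)$, where $m$ has no prime factor up to $p_0$. By H\"older's inequality and Lemma \ref{lemma:sieve},
\begin{align*}
\sumstar_{l\le N}\Big|\sum_{|q|\le D}a_qB_{q,l}\Big|^4
&\ll N^\eps\sumstar_{h\le N}\ \sumstar_{m\le N}\Big|\sum_{|q|\le D}a_q\rho_h(q)\psi_q(m)\Big|^4\\
&\ll(ND)^{O(\eps)}(N+D^2)D^2\sum_{h\le N}\frac1h.\qedhere
\end{align*}
\end{proof}

\subsection{Proving Theorem \ref{theo:A}(c)}
Split the sum in \eqref{eq:formula} at $|q|=\sqrt N$, and divide each part into blocks with $D/2<|q|\le D$. Put $T=|w|(1+|\im(w-z)|)$. The factor $e^{4(w-z)^2}$ in \eqref{eq:H} lets us replace $T$ by $|w|$ when we integrate over $z$, and we omit it from the next two displays.

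For $|q|>\sqrt N$ we stay on the line $\xi=-\eta$, where all the L-functions are $O((DT)^\eps)$. By Lemma \ref{lemma:separate}, a block satisfies
\[
\Big\|\sum_qI_{q,l}\Big\|\ll(NDT)^\eps\frac{(NT)^{1/2+\eta}}{D^{1+\eta}}\cdot\frac D{N^{1/4}}.
\]
With $\eps<\eta$, the sum over these blocks is $O(N^{1/4+2\eta}T^{1/2+2\eta})$.

For $|q|\le\sqrt N$ we move the line to $\xi=\frac14$. No pole is crossed, since $\xi<\sigma$ and $\re(2w\pm z)<1$ throughout. On the new line,
\[
\Gamma_q(z)\ll T^{1/4},\qquad L(2w-z,\psi_q)\ll(DT)^{1/4},\qquad L(2w+z,\psi_q)\ll(DT)^\eps.
\]
Hence a block satisfies
\[
\Big\|\sum_qI_{q,l}\Big\|\ll(NT)^\eps\frac{(NT)^{1/4}(DT)^{1/4}}{D^{3/4}}\cdot D^{1/2}=N^{1/4+\eps}T^{1/2+\eps}.
\]

Integrating over $z$, and using \eqref{eq:Rbound} and the bound for $1/\zeta$, we conclude that
\begin{equation}
\label{eq:nearquarter}
\|A_l(w)\|\ll N^{1/4+2\eta}|w|^{1/2+3\eta}\qquad(\sigma=\tfrac14+\eta).
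\end{equation}

Now fix any $\sigma\in(\frac14,\frac13)$, and take $\eta<\sigma-\frac14$. We have $\|A_l(2+it)\|\ll1$. Apply the Phragm\'en--Lindel\"of principle to linear combinations of the functions $(w-1)^2(w-\frac13)^2w^{-4}A_l(w)$. By duality, \eqref{eq:nearquarter} yields
\[
\|A_l(w)\|\ll\big(N^{1/4+2\eta}|w|^{1/2+3\eta}\big)^{\theta},\qquad\theta=\frac{2-\sigma}{7/4-\eta}.
\]
As $\eta\to0$, the exponent $\theta$ tends to a limit less than $1$. So (c) follows on taking $\eta$ small enough. This completes the proofs of Theorems \ref{theo:A}, \ref{theo:main} and \ref{theo:sharp}.

\subsection{Averaging over prime twists}
For the lower bounds we isolate the term $q=1$ in \eqref{eq:formula}.

\begin{mylemma}
\label{lemma:primes}
There are functions $\Psi_0,\Psi_1$, holomorphic for $\frac14-\frac1{200}<\sigma<\frac13$, such that
\[
\mathcal E_N(w):=\sum_{\substack{2<l\le N\\ l\text{ prime}}}\Big(\zeta_2(2w)^2A_l(w)-l^{1/2-w}\big(\Psi_1(w)\log l+\Psi_0(w)\big)\Big)
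\]
is $O(N^{7/6})$, uniformly on compact subsets of $\frac14<\sigma<\frac13$. Moreover $\Psi_1(\frac14+it)\ne0$ for $t\ne0$.
\end{mylemma}

\begin{proof}
For prime $l$, \eqref{eq:ef} gives
\begin{equation}
\label{eq:Bprime}
B_{q,l}=\psi_q(l)B_{q,1}+O(l^{-\beta}).
\end{equation}
Use \eqref{eq:formula} with $\kappa$ small. By \eqref{eq:Rbound}, $R_l(w)\ll l^{1/6}$.

On the line $\xi=-\kappa$ we have $\beta>\frac12$. For $q\ne1$, Lemma \ref{lemma:GRH} and partial summation therefore give
\[
\sum_{\substack{2<l\le N\\ l\text{ prime}}}l^{1/2-z}B_{q,l}\ll(1+|z|)N^{1+\kappa}\log(2|q|N).
\]
So the terms with $q\ne1$ contribute $O(N^{7/6})$ in total.

In the term $q=1$, move the line to $\xi=\frac13$. The new integral is $O(l^{1/6})$, and the only pole crossed is the double pole at $z=w$. On a small circle around it, the error in \eqref{eq:Bprime} contributes $O(l^{1/2-2\sigma})=O(1)$. The estimate for $\mathcal E_N$ follows if we define $\Psi_0$ and $\Psi_1$ by
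\[
-\Res_{z=w}\,l^{1/2-z}I_{1,1}(w,z)=l^{1/2-w}\big(\Psi_1(w)\log l+\Psi_0(w)\big).
\]
From \eqref{eq:H} and \eqref{eq:I},
\begin{equation}
\label{eq:Psi}
\Psi_1(w)=\frac{\Gamma_1(w)\zeta_2(2-2w)\zeta_2(w)\zeta_2(3w)}{4\zeta_2(2-w)}B_{1,1}\Big|_{z=w}.
\end{equation}

If $q=1$ and both $\sigma$ and $\xi$ are within $\frac1{100}$ of $\frac14$, then \eqref{eq:K} gives $f_p=1-p^{-4w}+O(p^{-6/5})$. Thus
\[
B_{1,1}=\frac1{\zeta_2(4w)}\prod_{p>2}\frac{f_p}{1-p^{-4w}},
\]
with an absolutely convergent product. This continues $\Psi_0$ and $\Psi_1$ to the stated strip.

Finally let $\sigma=\frac14$ and $t\ne0$. Then $\Gamma_1(w)$ and $1/\zeta_2(4w)$ are nonzero, and by the Riemann hypothesis so are the zeta factors in \eqref{eq:Psi}. It remains to check that $f_p\ne0$ at $z=w$. With $W=p^{-w}$, we have $V=W$ and $Y=p^{-2}W^{-2}$, and we find
\[
f_p=\frac{(1-W^3)(1-W)\,\mathcal C(W)}{(1-W^2)^2(W-p^{-2})},
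\]
where
\[
\mathcal C(W)=-(1-p^{-1})W^3+W^2+(1-p^{-2})W-p^{-2}.
\]
Since $\mathcal C(0)<0<\mathcal C(1)$ and the leading coefficient is negative, all three roots of $\mathcal C$ are real. A root of modulus $p^{-1/4}$ would be $\pm p^{-1/4}$, which has degree four over $\mathbb Q$. Hence $f_p\ne0$.
\end{proof}

\subsection{Proving Theorem \ref{theo:optimal}}
For $\sigma>1$ we have
\[
A_l(w)\widetilde\Phi(w)=\int_0^\infty M(X,l)X^{-w-1}dX.
\]
The integral over $X\le1$ is entire, and is locally bounded uniformly in $l$. For $X\ge1$, insert \eqref{eq:main}. The explicit terms give rational functions with poles at $1$ and $\frac13$, and with coefficients $O(l^{1/6+\eps})$. By hypothesis, the remaining integral converges for $\sigma>b$. Hence $A_l\widetilde\Phi$ is holomorphic in the strip $b<\sigma<\frac13$, and on compact subsets of this strip
\begin{equation}
\label{eq:hyp}
\sumstar_{l\le N}|A_l(w)\widetilde\Phi(w)|\ll N^{1+a}+N^{7/6+\eps}.
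\end{equation}
Also, for fixed $w$ with $\Psi_1(w)\ne0$, the prime number theorem gives
\begin{equation}
\label{eq:PNT}
\sum_{\substack{2<l\le N\\ l\text{ prime}}}l^{1/2-w}\big(\Psi_1(w)\log l+\Psi_0(w)\big)\sim\Psi_1(w)\frac{N^{3/2-w}}{3/2-w}.
\end{equation}

Suppose that $b<\frac14$. The function $\widetilde\Phi$ is entire, nonzero and of exponential type, so it has $O(T)$ zeros with $|w|\le T$. By Selberg's theorem \cite[Chapter 10]{T}, $\zeta$ has $\gg T\log T$ distinct zeros on the critical line up to height $T$. We may therefore choose a nonreal $w_0$ with
\[
\re w_0=\tfrac14,\qquad\zeta(2w_0)=0,\qquad\widetilde\Phi(w_0)\ne0.
\]
By \eqref{eq:hyp}, $\mathcal E_N$ is holomorphic and $O(N^C)$ on a fixed closed disc centered at $w_0$, for some constant $C$.

Cut this disc along the chord $\sigma=\frac14+\eta$, and keep the part containing $w_0$. On the chord, $\mathcal E_N\ll_\eta N^{7/6}$ by Lemma \ref{lemma:primes}. The harmonic measure of the chord at $w_0$ tends to $1$ as $\eta\to0$. For small $\eta$, the two constants theorem therefore gives $\mathcal E_N(w_0)\ll N^{6/5}$.

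However, each $A_l$ is holomorphic at $w_0$, while $\zeta_2(2w_0)=0$ and $\Psi_1(w_0)\ne0$. So \eqref{eq:PNT} gives $|\mathcal E_N(w_0)|\gg N^{5/4}$. This contradiction shows that $b\ge\frac14$.

Now fix $\sigma\in(b,\frac13)$, and choose $w$ on this line with $\Psi_1(w)\widetilde\Phi(w)\ne0$. Lemma \ref{lemma:primes}, \eqref{eq:hyp} and \eqref{eq:PNT} imply that
\[
N^{3/2-\sigma}\ll N^{1+a}+N^{7/6+\eps}.
\]
Since $\frac32-\sigma>\frac76$, we get $a\ge\frac12-\sigma$. Letting $\sigma\to b$ gives $a+b\ge\frac12$, which completes the proof.

\end{document}
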